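\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Shv}{\mathscr{S}\mathrm{hv}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Verdier duality on stratified spaces via stalks and costalks}
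\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short proof of Volpe's duality theorem for constructible sheaves on conically smooth stratified spaces, with coefficients in an arbitrary stable, bicomplete, closed symmetric monoidal $\infty$-category. The main point is that dualizable stalks force dualizable costalks. We obtain this by computing a single morphism of sheaves twice, once on costalks and once on stalks. Exit paths, resolution of singularities and finiteness theorems for links are not needed. The only geometric input is the existence of conical charts, so the proof applies to all $C^0$-stratified spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

On a singular space, the role of Poincar\'e duality is played by an involution of the category of constructible sheaves, known as \textit{Verdier duality}. To establish it one has to solve a finiteness problem. Constructibility is a condition on the stalks $F_x$ of a sheaf. The stalks of the dual sheaf, however, are the duals of the \textit{costalks} $x^!F$, and these involve the cohomology of the whole link of $x$.

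For bounded complexes over a noetherian ring of finite global dimension, the theory goes back to Verdier \cite{Ver}. Borel's account for stratified spaces \cite[Chapter V]{Bor} obtains the finiteness from arguments with cohomology modules, which are not available for general coefficients. In \cite[Section 3.4]{KS} it is part of the definition of a cohomologically constructible sheaf. Following an idea of MacPherson, Curry \cite{Cur} treated regular cell complexes by means of cosheaves; see \cite{Aok} and \cite{DHST} for $\infty$-categorical developments of this combinatorial approach.

The general theorem that concerns us is due to Volpe \cite{VolV}. His proof first shows, by resolving singularities, that a compact conically smooth space has a finite $\infty$-category of exit paths. It then establishes an exodromy equivalence with general coefficients. Finally, it uses tubular neighbourhoods and a separate study of the dualizing sheaf to restrict Lurie's equivalence between sheaves and cosheaves to constructible objects. In the later paper \cite{VolF}, Volpe shows that a compact $C^0$-stratified space has a compact $\infty$-category of exit paths, which can replace the first step. The proof given here needs none of these steps.

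We keep the framework of \cite{VolV}. Let $\C$ be a stable $\infty$-category with small limits and colimits, endowed with a closed symmetric monoidal structure with unit $\one$. It need not be presentable, and $\one$ need not be compact. For a locally compact Hausdorff space $X$ with projection $a:X\to\ast$, the six operations of \cite{VolS} provide the functor
$$D=\sHom(-,a^!\one):\Shv(X;\C)\op\to\Shv(X;\C).$$
When $X$ is stratified, a sheaf is called \textit{formally constructible} if it is locally constant on every stratum. It is called \textit{constructible} if in addition its stalks are dualizable. We write $\Shv^c(X;\C)$ for the full subcategory of constructible sheaves.

On the geometric side, we ask only that every point have a \textit{conical chart} $\R^n\times C(Z)$, in the sense of Definition \ref{chart}. This holds for the $C^0$-stratified spaces of \cite{AFT}, and in particular for the conically smooth ones, which are the spaces in Volpe's theorem.

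\begin{theorem}[Theorem \ref{main}]
Let $X$ be a stratified space with conical charts, for instance a conically smooth stratified space. Then $D$ restricts to an equivalence of $\infty$-categories
$$D:\Shv^c(X;\C)\op\xrightarrow{\ \simeq\ }\Shv^c(X;\C).$$
\end{theorem}

Here is the idea. Write $K^\vee=\sHom(K,\one)$ for $K\in\C$, and recall that $K$ is dualizable if and only if the canonical map
\begin{equation}\label{can}
M\otimes K^\vee\to\sHom(K,M)
\end{equation}
is invertible for all $M\in\C$. A formally constructible sheaf $F$ has an analogous map
$$\theta_M:a^*M\otimes DF\to\sHom(F,a^!M).$$
The costalk of $\theta_M$ at $x$ turns out to be (\ref{can}) for $K=F_x$, and its stalk to be (\ref{can}) for $K=x^!F$. Invertibility of a map of formally constructible sheaves can be tested either on stalks or on costalks. Therefore $F$ has dualizable stalks if and only if it has dualizable costalks. The same computation identifies the stalk of $F\to DDF$ with $F_x\to F_x^{\vee\vee}$, and the theorem follows.

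Several of the ingredients are well known. The local statements of Section 2 are classical for bounded complexes \cite[Chapter V]{Bor}. They are forms of homotopy invariance, for which see \cite[Appendix A]{HA}, \cite{HPT} and \cite[Section 3]{VolV}; we prove what we need. Hohl and Schapira \cite{HS} show, for bounded complexes, that various operations on weakly constructible sheaves commute with tensoring by locally constant sheaves. A map similar to $\theta_M$, defined on $X\times X$, characterizes the \textit{suave} objects of a six functor formalism \cite{HM}. The principle that finiteness follows when a functor of sections also commutes with colimits is used in \cite[Appendix]{VolV} and in \cite{VolF}. Our contribution is the comparison of the stalks and the costalks of $\theta_M$, and the resulting proof of the theorem.

\subsection{Linear overview}

Section 2 lists the general properties of the six operations that we use. These are the only results on sheaves that we quote, and none of them involves a stratification. We then describe formally constructible sheaves on a conical chart (Proposition \ref{local}), and deduce that both stalks and costalks detect equivalences between them (Corollary \ref{detect}).

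Section 3 is formal. Lemma \ref{transpose} computes the stalks and costalks of a map into a dual sheaf. Applied to $\theta_M$, it gives the finiteness statement (Proposition \ref{finite}). Applied to $F\to DDF$, it gives the main result (Theorem \ref{main}).

\section{Constructible sheaves on conical charts}

This section contains all the geometry of the proof. Dualizability plays no role in it.

\subsection{Sheaves and stratified spaces}

All spaces are locally compact Hausdorff, and all sheaves take values in $\C$. The statement of the theorem already relies on the six operations, which are constructed in \cite[Sections 4--6]{VolS} from Lurie's equivalence \cite[Theorem 5.5.5.1]{HA}. We use the following properties of them.

\begin{enumerate}[(S1)]
\item A continuous map $f$ induces adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$, compatibly with composition. For a closed embedding $i$ one has $i_!\simeq i_*$. For an open embedding $j$, the functor $j^!\simeq j^*$ is restriction. One has $a_*F=F(X)$ and
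$$a_!F\simeq\Gamma_c(X;F)=\varinjlim_{K\text{ compact}}\fib\big(F(X)\to F(X\setminus K)\big).$$
For a point $x:\ast\to X$ and any open neighbourhood $U$ of it, one has
$$x^*F=F_x\simeq\varinjlim_{V\ni x}F(V),\qquad x^!F\simeq\fib\big(F(U)\to F(U\setminus\{x\})\big).$$
\item For a closed embedding $i$ with open complement $j$, there is a fiber sequence $j_!j^*F\to F\to i_*i^*F$.
\item Sheaves on a space form a closed symmetric monoidal $\infty$-category, and $f^*$ is symmetric monoidal. The functor $f_!$ commutes with base change. It is linear over sheaves on the target, through the projection formula $f_!(f^*G\otimes F)\simeq G\otimes f_!F$. By adjunction, $f^!\sHom(G,H)\simeq\sHom(f^*G,f^!H)$.
\item For a projection $p:\R^n\times Y\to Y$, the functor $p^*$ is fully faithful,\footnote{For sheaves of spaces this is \cite[Lemma A.2.9]{HA}. There $p^*$ has a left adjoint, and the counit of that adjunction stays invertible after tensoring with $\C$. By \cite[Section 5]{VolS}, this gives the statement for $\C$-valued sheaves.} and $p^!\simeq\Sigma^np^*$.
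\end{enumerate}

A sheaf is \textit{constant} if it is equivalent to $a^*N$ for some $N\in\C$, and \textit{locally constant} if it is constant on the members of an open cover.

A \textit{stratified space} is a continuous map $X\to P$, where $P$ is a poset whose open sets are the upward closed ones. Its fibers $i_\alpha:X_\alpha\hookrightarrow X$ are the \textit{strata}; they are locally closed. When counting strata we ignore the empty ones.

\begin{remark}\label{devissage}
If $X$ has finitely many strata, then a maximal one is open. By (S2) and induction, every sheaf $F$ on $X$ is therefore a finite iterated extension of the sheaves $i_{\alpha!}i_\alpha^*F$. In particular, $F$ vanishes if it vanishes on each stratum.
\end{remark}

For a compact space $Z$, possibly empty, let $C(Z)=\ast\sqcup_{\{0\}\times Z}([0,\infty)\times Z)$ be the open cone on $Z$.

\begin{definition}\label{chart}
Let $X\to P$ be a stratified space and let $x\in X_\alpha$. A \textit{conical chart at $x$} is an open neighbourhood $U$ with a homeomorphism $U\cong\R^n\times C(Z)$ sending $x$ to $(0,\ast)$. Here $Z\to P_{>\alpha}$ is a compact stratified space with finitely many strata, and we require
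$$U\cap X_\alpha=\R^n\times\{\ast\},\qquad U\cap X_\beta=\R^n\times(0,\infty)\times Z_\beta\quad\text{for }\beta>\alpha.$$
We say that $X$ \textit{has conical charts} if there is one at every point.
\end{definition}

This is essentially Siebenmann's notion of a CS set \cite{Sie}. Shrinking the euclidean and the cone coordinates gives arbitrarily small conical charts at $x$, so the property passes to open subspaces.

\begin{remark}\label{C0}
A conically smooth stratified space is a $C^0$-stratified space with additional structure. By \cite[Definition 2.1.15]{AFT}, the $C^0$-stratified spaces are generated from the empty space by four operations: open subspaces, open covers, products with $\R$, and cones on compact spaces. The first three clearly preserve the existence of conical charts. So does the fourth. Indeed, a compact space $Z$ with conical charts has finitely many strata, so $C(Z)$ is a chart at its cone point, and its other points lie in $(0,\infty)\times Z$. Thus all $C^0$-stratified spaces have conical charts (see also \cite[Lemma 2.2.2]{AFT}).
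\end{remark}

\subsection{Stalks and costalks}

\begin{lemma}\label{cylinder}
Let $Y$ be a stratified space with finitely many strata, and let $p:\R^n\times Y\to Y$ be the projection. If a sheaf $F$ on $\R^n\times Y$ is locally constant on each $\R^n\times Y_\alpha$, then $F\simeq p^*G$ for some sheaf $G$ on $Y$.
\end{lemma}

\begin{proof}
Such a $G$ is the restriction of $F$ to $\{0\}\times Y$, so it is again formally constructible. By induction, we may therefore assume $n=1$. Call $F$ \textit{horizontal} if the restriction
\begin{equation}\label{horizontal}
F(I\times V)\to F(J\times V)
\end{equation}
is invertible for all open $V\subseteq Y$ and all nonempty open intervals $J\subseteq I$. By (S4) we have $(p^*G)(I\times V)\simeq G(V)$, so pullbacks along $p$ are horizontal. Conversely, if $F$ is horizontal, the counit $p^*p_*F\to F$ is invertible on the sets $I\times V$. These form a basis closed under finite nonempty intersections, so the counit is invertible by descent.

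Horizontal sheaves are closed under extensions. By base change, $(\id\times i_\alpha)_!$ sends pullbacks from $Y_\alpha$ to pullbacks from $Y$. By Remark \ref{devissage}, it thus suffices to show that a locally constant sheaf $F$ is horizontal.

Fix $J\subseteq I$. Intersecting both with $(-k,k)$ and passing to the limit over $k$, we may assume that $I$ is bounded. As $V$ varies, (\ref{horizontal}) is a map of sheaves on $Y$, so we may work locally on $Y$. Since $\overline I$ is compact, we may then assume that there is a $\delta>0$ such that $F$ is constant on $I'\times Y$ for every open interval $I'\subseteq I$ of length less than $\delta$. One gets from $J$ to $I$ by adjoining finitely many such intervals, each meeting the interval built so far. This reduces us to the case $I=J\cup I'$ with $J\cap I'\neq\emptyset$. By the sheaf condition, (\ref{horizontal}) is now a pullback of the map $F(I'\times V)\to F((J\cap I')\times V)$. The latter is invertible by (S4), because $F$ is constant on $I'\times Y$.
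\end{proof}

From now on, $X$ denotes a stratified space with conical charts.

\begin{proposition}\label{local}
Let $F$ be a formally constructible sheaf on $X$, and let $U\cong\R^n\times C(Z)$ be a conical chart at $x$.
\begin{enumerate}[(i)]
\item The sheaf $F|_U$ is a pullback along the projection $p:U\to C(Z)$.
\item The natural maps $F(U)\to F_x$ and $x^!F\to\Gamma_c(U;F)$ are invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{cylinder} with $Y=C(Z)$.

For (ii), define $r:U\to[0,\infty)$ by $r(v,[t,z])=|v|+t$. This function is proper and vanishes only at $x$. Hence the sets $\{r<s\}$, for $s>0$, form a neighbourhood basis of $x$, and the sets $\{r\le s\}$ are cofinal among the compact subsets of $U$. The dilations $(v,[t,z])\mapsto(\lambda v,[\lambda t,z])$ preserve the strata and identify $\{r>0\}$ with $(0,\infty)\times r^{-1}(1)$. By Lemma \ref{cylinder}, $F$ is horizontal on this cylinder. So both restrictions
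$$F(\{0<r<s\})\longleftarrow F(\{r>0\})\longrightarrow F(\{r>s\})$$
are invertible for every $s>0$.

By the sheaf condition, $F(U)\to F(\{r<s\})$ is a pullback of the left-hand map, and so it is invertible. Letting $s\to0$ gives the first claim. The right-hand map shows that
$$x^!F\simeq\fib\big(F(U)\to F(\{r>0\})\big)\longrightarrow\fib\big(F(U)\to F(\{r>s\})\big)$$
is invertible. Letting $s\to\infty$ gives the second claim.
\end{proof}

\begin{corollary}\label{detect}
A map of formally constructible sheaves on $X$ is invertible if it is invertible on all stalks, or if it is invertible on all costalks.
\end{corollary}

\begin{proof}
Let $F$ be the cofiber of the map. In any conical chart, the source and the target are constant on $\R^n\times\{\ast\}$, by Proposition \ref{local}(i). So is $F$, because pullback along $b:\R^n\to\ast$ is exact and fully faithful. Thus $F$ is formally constructible. Assuming $F\not\simeq0$, we find a point where neither its stalk nor its costalk vanishes.

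Restricting to a chart on which $F$ is nonzero, we may assume that $X$ has finitely many strata. By Remark \ref{devissage}, there is a maximal $\alpha$ with $i_\alpha^*F\not\simeq0$. This sheaf is locally constant, so $N=F_x$ is nonzero for some $x\in X_\alpha$. Let $U$ be a conical chart at $x$. By maximality of $\alpha$ and Remark \ref{devissage}, $F|_U$ vanishes outside $\R^n\times\{\ast\}$. By (S2), it is the pushforward of the constant sheaf $b^*N\simeq\Sigma^{-n}b^!N$ from that closed subset. Hence $x^!F$ is the costalk of $\Sigma^{-n}b^!N$ at the origin, which is $\Sigma^{-n}N\not\simeq0$.
\end{proof}

\section{Verdier duality}

In this section we deduce the main theorem from Proposition \ref{local} and Corollary \ref{detect}. We first rewrite Proposition \ref{local}(ii) in a form that treats stalks and costalks alike, so that each computation has to be done only once.

For $M\in\C$ and sheaves $F,G$ on $X$, we abbreviate $a^*M\otimes F$ to $M\otimes F$, and we set
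$$D_MF=\sHom(F,a^!M),\qquad[G,F]=a_*\sHom(G,F),\qquad\pair GF=a_!(G\otimes F).$$
Thus $D=D_\one$, while $[G,F]$ and $\pair GF$ are objects of $\C$. The pairing $\pair{-}{-}$ is symmetric, and it is $\C$-linear in each variable by the projection formula. For $N\in\C$ there are adjunction equivalences
\begin{equation}\label{adj}
\Map(N\otimes G,F)\simeq\Map(N,[G,F]),\qquad\Map(G,D_MF)\simeq\Map(\pair GF,M).
\end{equation}
We write $\ev:[G,F]\otimes G\to F$ for the counit of the first one. The identities between morphisms below are needed only up to homotopy.

\begin{lemma}\label{formal}
If $F$ is formally constructible, so are $M\otimes F$ and $D_MF$ for every $M\in\C$.
\end{lemma}

\begin{proof}
For $M\otimes F$ this holds because pullbacks are monoidal. Let $U\cong\R^n\times C(Z)$ be a conical chart, write $F|_U\simeq p^*G$ as in Proposition \ref{local}(i), and let $c:C(Z)\to\ast$ be the projection. By (S1), (S3) and (S4),
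$$(D_MF)|_U\simeq\sHom(p^*G,p^!c^!M)\simeq p^!\sHom(G,c^!M)\simeq\Sigma^np^*\sHom(G,c^!M).$$
This sheaf is constant on $\R^n\times\{\ast\}$.
\end{proof}

Let $j:U\hookrightarrow X$ be a conical chart at $x$, and put $\one_U=j_!j^*a^*\one$ and $\one_x=x_*\one$. The projection formula and (S1) give
$$[\one_U,F]\simeq F(U),\qquad\pair{\one_x}F\simeq F_x,\qquad[\one_x,F]\simeq x^!F,\qquad\pair{\one_U}F\simeq\Gamma_c(U;F).$$
By a \textit{test pair} $(A,B)$ we mean either $(\one_U,\one_x)$ or $(\one_x,\one_U)$, for some $x$ and $U$. We have $\pair AB\simeq(\one_U)_x\simeq\one$, and hence
$$\pair{N\otimes A}{N'\otimes B}\simeq N\otimes N'\qquad\text{for }N,N'\in\C.$$
Consider the map
\begin{equation}\label{kappa}
[B,F]\simeq\pair{A}{[B,F]\otimes B}\xrightarrow{\ \pair{\id}{\ev}\ }\pair AF.
\end{equation}
For $B=\one_U$, it is the stalk at $x$ of the counit $j_!j^*a^*(F(U))\to F$, that is, the natural map $F(U)\to F_x$. For $B=\one_x$, it is obtained by applying $\Gamma_c(U;-)$ to the counit $x_*x^!F\to F$, so it is the natural map $x^!F\to\Gamma_c(U;F)$. Proposition \ref{local}(ii) therefore says that \textit{the map \textup{(\ref{kappa})} is invertible for every test pair and every formally constructible $F$}.

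A map $e:\pair GF\to M$ and a test pair $(A,B)$ determine a pairing in $\C$, namely
$$e_{A,B}:[A,G]\otimes[B,F]\simeq\pair{[A,G]\otimes A}{[B,F]\otimes B}\xrightarrow{\ \pair{\ev}{\ev}\ }\pair GF\xrightarrow{\ e\ }M.$$

\begin{lemma}\label{transpose}
Let $F$ be formally constructible, let $M\in\C$, and let $(A,B)$ be a test pair. There is an equivalence
$$[A,D_MF]\simeq\sHom([B,F],M)$$
with the following property. Whenever $\phi:G\to D_MF$ corresponds to $e:\pair GF\to M$ under (\ref{adj}), the map $[A,\phi]$ is identified with the transpose $[A,G]\to\sHom([B,F],M)$ of $e_{A,B}$.
\end{lemma}

\begin{proof}
Naturally in $N\in\C$, we have
\begin{align*}
\Map(N,[A,D_MF])&\simeq\Map(N\otimes A,D_MF)\\
&\simeq\Map(\pair{N\otimes A}F,M)\\
&\simeq\Map(\pair{N\otimes A}{[B,F]\otimes B},M)\\
&\simeq\Map(N\otimes[B,F],M).
\end{align*}
The third step is precomposition with $\pair{\id}{\ev}$, which is invertible because it is the tensor product of $N$ with (\ref{kappa}). The Yoneda lemma gives the equivalence. Now take $N=[A,G]$. The four steps send $[A,\phi]$ successively to $\phi\circ\ev$, to $e\circ\pair{\ev}{\id}$, to $e\circ\pair{\ev}{\ev}$, and to $e_{A,B}$.
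\end{proof}

Let $\varepsilon:\pair{DF}F\to\one$ correspond to the identity of $DF$. For $F$ formally constructible, the case $\phi=\id$ of the lemma shows that the transpose of $\varepsilon_{A,B}$ is an equivalence
\begin{equation}\label{dual}
[A,DF]\xrightarrow{\ \simeq\ }[B,F]^\vee.
\end{equation}
By Lemma \ref{formal} and Proposition \ref{local}(ii), its two instances read $x^!DF\simeq(F_x)^\vee$ and $(DF)_x\simeq(x^!F)^\vee$.

\begin{proposition}\label{finite}
A formally constructible sheaf $F$ on $X$ has dualizable stalks at all points if and only if it has dualizable costalks at all points.
\end{proposition}

\begin{proof}
For $M\in\C$, let $\theta_M:M\otimes DF\to D_MF$ correspond to
$$e:\pair{M\otimes DF}F\simeq M\otimes\pair{DF}F\xrightarrow{\ M\otimes\varepsilon\ }M.$$
By Lemma \ref{formal}, the sheaves $DF$, $M\otimes DF$ and $D_MF$ are formally constructible. We claim that, for every test pair $(A,B)$, the map $[A,\theta_M]$ is equivalent to the canonical map (\ref{can}) for $K=[B,F]$.

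Let $t:M\otimes[A,DF]\to[A,M\otimes DF]$ be adjoint to $M\otimes\ev$, so that
\begin{equation}\label{t}
\ev\circ(t\otimes A)\simeq M\otimes\ev.
\end{equation}
Applying $\pair B-$ to (\ref{t}) gives a commutative square
$$
\begin{tikzcd}
{M\otimes[A,DF]}\arrow[r,"t"]\arrow[d]&{[A,M\otimes DF]}\arrow[d]\\
{M\otimes\pair B{DF}}\arrow[r,"\simeq"]&{\pair B{M\otimes DF}.}
\end{tikzcd}
$$
The vertical maps come from (\ref{kappa}) for the test pair $(B,A)$. They are invertible, and hence so is $t$. Substituting (\ref{t}) into the definition of $e_{A,B}$ gives
$$e_{A,B}\circ(t\otimes[B,F])\simeq M\otimes\varepsilon_{A,B}.$$
By Lemma \ref{transpose}, the map $[A,\theta_M]\circ t$ is therefore the transpose of $M\otimes\varepsilon_{A,B}$. Under (\ref{dual}), the pairing $\varepsilon_{A,B}$ becomes the evaluation $K^\vee\otimes K\to\one$. The transpose of $M\otimes K^\vee\otimes K\to M$ is (\ref{can}) by definition, which proves the claim.

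For $(A,B)=(\one_x,\one_U)$, the claim says that the costalk of $\theta_M$ at $x$ is (\ref{can}) for $K=F(U)\simeq F_x$. For $(A,B)=(\one_U,\one_x)$, it says that $\theta_M(U)$ is (\ref{can}) for $K=x^!F$. By Proposition \ref{local}(ii), $\theta_M(U)$ is the stalk of $\theta_M$ at $x$. Corollary \ref{detect} now shows that each of the two conditions in the statement is equivalent to the invertibility of $\theta_M$ for all $M\in\C$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a stratified space with conical charts, for instance a conically smooth stratified space. For every constructible sheaf $F$, the sheaf $DF$ is constructible and the biduality map $\eta:F\to DDF$ is invertible. Consequently, $D$ restricts to an equivalence
$$D:\Shv^c(X;\C)\op\xrightarrow{\ \simeq\ }\Shv^c(X;\C).$$
\end{theorem}

\begin{proof}
The sheaf $DF$ is formally constructible by Lemma \ref{formal}. By (\ref{dual}) its stalks are the objects $(x^!F)^\vee$, which are dualizable by Proposition \ref{finite}. Thus $DF$ is constructible, and so is $DDF$.

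The map $\eta$ corresponds under (\ref{adj}) to
$$e:\pair F{DF}\simeq\pair{DF}F\xrightarrow{\ \varepsilon\ }\one.$$
Let $U$ be a conical chart at $x$. Lemma \ref{transpose}, applied to the formally constructible sheaf $DF$, identifies $\eta(U)$ with the transpose $F(U)\to(x^!DF)^\vee$ of
$$e_{\one_U,\one_x}:F(U)\otimes x^!DF\to\one.$$
This pairing is $\varepsilon_{\one_x,\one_U}$ with its two factors exchanged. Under (\ref{dual}), it becomes the evaluation $F(U)\otimes F(U)^\vee\to\one$. Hence $\eta(U)$ is the biduality map $F(U)\to F(U)^{\vee\vee}$, which is invertible because $F(U)\simeq F_x$ is dualizable. By Proposition \ref{local}(ii), $\eta$ is invertible on all stalks, and by Corollary \ref{detect} it is invertible.

Since $\eta$ is natural in $F$, the restriction of $D$ to constructible sheaves is an equivalence, with inverse given by the restriction of $D\op$.
\end{proof}

\begin{remark}
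A key input of \cite{VolV} is that a constructible sheaf $F$ on a compact conically smooth space $Z$ has dualizable global sections. Here this is a consequence, for any compact $Z$ with conical charts. Pull $F$ back to $(0,\infty)\times Z$ and extend it by zero to a constructible sheaf $G$ on $C(Z)$, which has conical charts by Remark \ref{C0}. Proposition \ref{local}(ii) gives $G(C(Z))\simeq0$. By (S1) and (S4), the costalk of $G$ at the cone point is then $\Sigma^{-1}F(Z)$, and it is dualizable by Proposition \ref{finite}.
\end{remark}

\begin{remark}
An extension of the theorem to $C^0$-stratified spaces is anticipated in the introduction of \cite{VolV}, by way of the results of \cite{VolF}. The latter paper also shows, using an example of Quinn, that the $\infty$-category of exit paths of a compact $C^0$-stratified space need not be finite. The distinction between finiteness and finite domination does not arise in the argument above, which verifies dualizability directly through (\ref{can}).
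\end{remark}

\begin{thebibliography}{DHST26}

\bibitem[AFT17]{AFT}
David Ayala, John Francis, and Hiro Lee Tanaka.
\newblock Local structures on stratified spaces.
\newblock {\em Advances in Mathematics}, 307:903--1028, 2017.

\bibitem[Aok22]{Aok}
Ko Aoki.
\newblock Posets for which Verdier duality holds.
\newblock arXiv:2202.05312, 2022.

\bibitem[Bor84]{Bor}
Armand Borel et al.
\newblock {\em Intersection cohomology}.
\newblock Progress in Mathematics 50. Birkh\"auser, 1984.

\bibitem[Cur18]{Cur}
Justin M. Curry.
\newblock Dualities between cellular sheaves and cosheaves.
\newblock {\em Journal of Pure and Applied Algebra}, 222(4):966--993, 2018.

\bibitem[DHST26]{DHST}
Tobias Dyckerhoff, Till Heine, Simon Schneider, and Kostiantyn Tolmachov.
\newblock Lax descent and foliated Verdier duality.
\newblock arXiv:2610.29977, 2026.

\bibitem[HM24]{HM}
Claudius Heyer and Lucas Mann.
\newblock 6-functor formalisms and smooth representations.
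\newblock arXiv:2410.13038, 2024.

\bibitem[HPT20]{HPT}
Peter J. Haine, Mauro Porta, and Jean-Baptiste Teyssier.
\newblock The homotopy-invariance of constructible sheaves.
\newblock arXiv:2010.06473, 2020.

\bibitem[HS23]{HS}
Andreas Hohl and Pierre Schapira.
\newblock Unusual functorialities for weakly constructible sheaves.
\newblock arXiv:2303.11189, 2023.

\bibitem[KS90]{KS}
Masaki Kashiwara and Pierre Schapira.
\newblock {\em Sheaves on manifolds}.
\newblock Grundlehren der mathematischen Wissenschaften 292. Springer, 1990.

\bibitem[Lur17]{HA}
Jacob Lurie.
\newblock {\em Higher algebra}. 2017.
\newblock \url{https://www.math.ias.edu/~lurie/papers/HA.pdf}.

\bibitem[Sie72]{Sie}
Laurence C. Siebenmann.
\newblock Deformation of homeomorphisms on stratified sets.
\newblock {\em Commentarii Mathematici Helvetici}, 47:123--163, 1972.

\bibitem[Ver65]{Ver}
Jean-Louis Verdier.
\newblock Dualit\'e dans la cohomologie des espaces localement compacts.
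\newblock {\em S\'eminaire Bourbaki}, expos\'e 300, 1965.

\bibitem[Vol24]{VolF}
Marco Volpe.
\newblock Finiteness and finite domination in stratified homotopy theory.
\newblock arXiv:2412.04745, 2024.

\bibitem[Vol25a]{VolS}
Marco Volpe.
\newblock The six operations in topology.
\newblock {\em Journal of Topology}, 18(4):e70050, 2025. arXiv:2110.10212.

\bibitem[Vol25b]{VolV}
Marco Volpe.
\newblock Verdier duality on conically smooth stratified spaces.
\newblock {\em Algebraic \& Geometric Topology}, 25(2):919--950, 2025. arXiv:2206.02728.

\end{thebibliography}
\end{document}
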